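\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dH}{d_{\mathrm{Hofer}}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Hofer growth of random walks via coin tossing]{The Hofer growth of random walks via coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Dawid: if $\Ham(M,\omega)$ carries a non-trivial Hofer-Lipschitz homogeneous quasimorphism, then a random walk with autonomously exhaustive steps is almost surely unbounded, and its expected Hofer norm after $n$ steps is at least $c\sqrt n$.
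Both conclusions follow from one elementary inequality of Littlewood--Offord type.
The argument needs no harmonic functions, martingales, limit theorems or moment estimates, and the steps need not be centered.
Separately, we deduce the central limit theorem and the law of the iterated logarithm for quasimorphisms, on which the original proof rests, from their classical versions for independent summands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the speed at which a random walk on the Hamiltonian diffeomorphism group moves away from the identity in the Hofer metric.
Dawid constructed such walks from Gaussian random Hamiltonians in~\cite{Daw25}.
In~\cite{Daw26} he proved that a Hofer-Lipschitz quasimorphism forces them to spread at least diffusively.
We show that this is a consequence of the fact that, in $N$ tosses of a fair coin, no number of heads has probability greater than $(N+1)^{-1/2}$.

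\subsection{Main results}
Our goal is the following theorem. The terminology is recalled in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:main}
Suppose that $(M,\omega)$ is a closed symplectic manifold for which $\Ham(M,\omega)$ admits a non-trivial Hofer-Lipschitz homogeneous quasimorphism.
Let $(\Phi_n)$ be the random walk of an autonomously exhaustive law-defining datum. Then:
\begin{enumerate}
\item for some $c>0$, we have $\E[\dH(\id,\Phi_n)]\ge c\sqrt n$ for every $n$;
\item almost surely, $\limsup_{n\to\infty}\dH(\id,\Phi_n)=\infty$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Daw26} without the assumption that the datum is centered.
There, (2) is worded as sample paths eventually leaving any bounded region, and it is made precise in the above form in \cite[Section 7.1]{Daw26}.
Our proof also bounds the probability that $\Phi_n$ lies in a given Hofer ball, uniformly in its center and for every $n$, see~\eqref{eq:hofer-ball}.

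The original proof follows Bj\"orklund and Hartnick~\cite{BH11}.
A Banach limit is used to replace the quasimorphism by a quasi-biharmonic one.
Martingale convergence then produces a martingale with stationary ergodic increments, which has to be shown to be square-integrable and non-degenerate.
Finally, (1) comes from Billingsley's central limit theorem for such martingales, and (2) from Stout's law of the iterated logarithm.

We use none of these steps.
Cut the walk into blocks, sample two candidates for each block, and let a coin choose between them.
Suppose that the values of the quasimorphism on two candidates differ by much more than the defect.
Then switching to the higher candidate raises the value on the whole product, \emph{whatever the other blocks are}.
The value on the product is therefore an increasing function of the corresponding coins, and such a function cannot concentrate in a short interval.
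Sections~\ref{sec:anti} and~\ref{sec:lower} carry this out.

The limit theorems of~\cite{Daw26} have an interest of their own, so we give them a short proof as well.
It plays no role in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:clt}
Let $(z_n)$ be a random walk with step distribution $\mu$ on a measurable group $G$, and let $q\colon G\to\R$ be a measurable quasimorphism with $\int q^2\,d\mu<\infty$.
Then there is $\sigma\ge0$ such that
\[
\frac{q(z_n)-n\ell_\mu(q)}{\sqrt n}\xrightarrow{d}\mathcal N(0,\sigma^2)
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{q(z_n)-n\ell_\mu(q)}{\sqrt{2n\log\log n}}=\sigma\quad\text{almost surely}.
\]
Moreover, $\sigma=0$ exactly when $q$ is $\mu$-tame.
\end{theorem}

This is \cite[Theorem 1.3]{Daw26} without the metric and the Lipschitz and homogeneity assumptions.
The factor $2$ under the square root is omitted there; the example $G=\R$, $q(x)=x$ shows that it is needed.

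\subsection{Earlier work}
The tools of Section~\ref{sec:anti} are classical.
Erd\H{o}s~\cite{Erd45} applied Sperner's theorem to the Littlewood--Offord problem, and the random ordering we use comes from Lubell's proof of that theorem~\cite{Lub66}.
Reducing general distributions to coin tosses is the idea behind the Kolmogorov--Rogozin inequality~\cite{Rog61}.
Versions for non-linear functions of independent variables are due to Aizenman, Germinet, Klein and Warzel~\cite{AGKW09} and to Fox, Kwan and Sauermann~\cite{FKS}.
For non-degenerate walks on countable groups, Malyutin~\cite{Mal11} proved decay estimates for the probability that quasimorphisms take values in a bounded set, see also \cite[Section 9]{Riv}.
His result is the closest predecessor of Proposition~\ref{prop:anti}.
Our contribution is the observation that the coin-tossing argument applies directly to a quasimorphism on any group, and that it gives all of Theorem~\ref{thm:main}.

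Limit theorems of the form of Theorem~\ref{thm:clt} go back to~\cite{BH11}, which treats spread-out measures on locally compact second countable groups, and general topological groups under the continuum hypothesis.
The convergence in distribution also follows from the work of Mathieu and Sisto \cite[Theorem 4.2]{MS20}.
In Section~\ref{sec:clt} we borrow their ideas of replacing one increment at a time and of comparing with sums of independent variables.
We add a maximal inequality, which gives the iterated logarithm, and we obtain the criterion for $\sigma=0$ from Proposition~\ref{prop:anti}.

\section{Preliminaries}\label{sec:prelims}
We begin by fixing notation and listing the facts that we take from the literature.
Throughout, $(M,\omega)$ is a closed symplectic manifold, connected as in~\cite{Daw25}.
The Hofer distance $\dH(\phi,\psi)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all Hamiltonians $H$ whose time-one map $\phi_H^1$ equals $\phi^{-1}\psi$.
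This metric is separable and bi-invariant. Bi-invariance gives
\begin{equation}\label{eq:products}
\dH(\phi_k\cdots\phi_1,\psi_k\cdots\psi_1)\le\sum_{i=1}^k\dH(\phi_i,\psi_i).
\end{equation}
The time-one map of a time-independent Hamiltonian is called \emph{autonomous}.
Every Hamiltonian diffeomorphism is a finite product of autonomous ones, because such products form a normal subgroup and $\Ham(M,\omega)$ is simple by Banyaga's theorem~\cite{Ban78}.

\subsection{Law-defining data and the random walk}
An autonomous law-defining datum in the sense of~\cite{Daw25} specifies a random Hamiltonian $H=\sum_{j\ge1}w_jZ_je_j$ on $M$.
Here the $e_j$ are Laplace eigenfunctions, the $w_j$ are rapidly decaying positive weights, and the $Z_j$ are Gaussian variables.
The law $\mu$ of $\phi_H^1$ is a Hofer-Borel probability measure.
The associated random walk is $\Phi_n=\phi_n\cdots\phi_1$, where the $\phi_i$ are independent with law $\mu$.

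The assumption that the datum is \emph{autonomously exhaustive} enters only through the following property of a single step \cite[Theorem 1.13, case $n=1$]{Daw25}:
\begin{equation}\label{eq:support}
\text{every open Hofer ball with autonomous center has positive $\mu$-measure.}
\end{equation}
We will prove Theorem~\ref{thm:main} for every Borel probability measure $\mu$ satisfying~\eqref{eq:support}.

\subsection{Quasimorphisms}
A function $q\colon G\to\R$ on a group is a \emph{quasimorphism} if, for some $D>0$,
\[
|q(gh)-q(g)-q(h)|\le D\qquad\text{for all }g,h\in G.
\]
The letter $D$ always denotes such a constant.
We call $q$ \emph{homogeneous} if $q(g^n)=nq(g)$ for all $g\in G$ and $n\in\Z$, and \emph{non-trivial} if $q\not\equiv0$.
Applying the definition twice gives $|q(ayb)-q(a)-q(y)-q(b)|\le2D$.
Hence, for all $a,b,y,y'\in G$,
\begin{equation}\label{eq:replace}
\bigl|\bigl(q(ayb)-q(ay'b)\bigr)-\bigl(q(y)-q(y')\bigr)\bigr|\le4D.
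\end{equation}
A quasimorphism on $\Ham(M,\omega)$ is \emph{Hofer-Lipschitz} if $|q(\phi)-q(\psi)|\le L\,\dH(\phi,\psi)$ for some $L>0$ and all $\phi,\psi$.\footnote{For homogeneous $q$ it suffices to require this for $\psi=\id$. Indeed, \eqref{eq:products} then gives $n|q(\phi)-q(\psi)|\le|q(\phi^{-n}\psi^n)|+D\le nL\,\dH(\phi,\psi)+D$ for all $n\ge1$.}

By a \emph{measurable group} we mean a group with a $\sigma$-algebra for which multiplication is measurable.
This is the convention implicit in forming the convolution powers $\mu^{*n}$.
It holds for every separable metrizable topological group, and so for $\Ham(M,\omega)$.
A random walk with step distribution $\mu$ is a sequence $z_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$.

The next two notions, from~\cite{BH11}, are needed only for Theorem~\ref{thm:clt}.
Let $q$ be $\mu$-integrable.
The two sequences $D\pm\E[q(z_n)]$ are subadditive.
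By Fekete's lemma, the \emph{distortion} $\ell_\mu(q)=\lim_n\E[q(z_n)]/n$ therefore exists in $\R$ and satisfies
\begin{equation}\label{eq:mean}
|\E[q(z_n)]-n\ell_\mu(q)|\le D\qquad\text{for all }n\ge1.
\end{equation}
We call $q$ \emph{$\mu$-tame} if the variables $|q(z_n)-n\ell_\mu(q)|$ are almost surely bounded by a constant independent of $n$.

\section{An anti-concentration inequality for quasimorphisms}\label{sec:anti}
This section contains the one probabilistic estimate behind Theorem~\ref{thm:main}.
It requires neither symmetry nor integrability.

\begin{proposition}\label{prop:anti}
Let $q$ be a measurable quasimorphism on a measurable group, and let $(z_n)$ and $(z_n')$ be independent random walks with step distribution $\mu$.
Suppose that, for some $k\ge1$,
\begin{equation}\label{eq:p}
p:=\Prob\bigl[|q(z_k)-q(z_k')|\ge4D+1\bigr]>0.
\end{equation}
Then, for all $n\ge1$, $t\in\R$ and $R\ge0$,
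\[
\Prob\bigl[|q(z_n)-t|\le R\bigr]\le(2R+1)\sqrt{\frac{k}{pn}}.
\]
\end{proposition}

\begin{proof}
Write $n=mk+r$ with $0\le r<k$.
Take $Y_1,Y_1',\dots,Y_m,Y_m'$ with law $\mu^{*k}$, an element $W$ with law $\mu^{*r}$, and $m$ fair coins, all independent.
Let the $j$-th coin select $y_j$ from the two candidates $Y_j,Y_j'$.
For every outcome of the coins, $z=y_1\cdots y_mW$ has the law of $z_n$, so we may work with $z$.
Call the index $j$ \emph{good} if $|q(Y_j)-q(Y_j')|\ge4D+1$.
The number $N$ of good indices is binomial with parameters $m$ and $p$.

Condition on all the candidates, on $W$, and on the coins at indices that are not good.
What remains random is the set $A$ of good indices at which the candidate with the larger value of $q$ is selected.
This set is uniformly distributed among the $2^N$ possibilities, and $q(z)=f(A)$ is a function of it.
By~\eqref{eq:replace}, adding one index to $A$ increases $f(A)$ by at least $1$.

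We can sample $A$ as follows.
Put the good indices in a uniformly random order, and let $A_i$ consist of the first $i$ of them.
Then take $A=A_B$, where $B$ is an independent binomial variable with parameters $N$ and $\frac12$.
For each fixed order, the numbers $f(A_0),\dots,f(A_N)$ increase in steps of at least $1$.
Hence at most $2R+1$ values of $B$ give $|f(A_B)-t|\le R$.
Each value of $B$ has probability at most\footnote{With $s=\lceil N/2\rceil$, the largest probability is $\prod_{i=1}^s\frac{2i-1}{2i}$. Its square is at most $\prod_{i=1}^s\frac{2i-1}{2i+1}=\frac1{2s+1}$.} $(N+1)^{-1/2}$.
Removing the conditioning and applying the Cauchy--Schwarz inequality, we get
\[
\Prob\bigl[|q(z)-t|\le R\bigr]\le(2R+1)\,\E\Bigl[\frac1{\sqrt{N+1}}\Bigr]\le(2R+1)\,\E\Bigl[\frac1{N+1}\Bigr]^{1/2}.
\]
Finally,
\[
\E\Bigl[\frac1{N+1}\Bigr]=\int_0^1\E[x^N]\,dx=\int_0^1(1-p+px)^m\,dx\le\frac1{p(m+1)}\le\frac k{pn}.\qedhere
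\]
\end{proof}

\section{The Hofer geometry of random walks}
We now return to $\Ham(M,\omega)$, where the only thing to check is hypothesis~\eqref{eq:p}.

\subsection{The lower bound}\label{sec:lower}
Let $q$ be the quasimorphism of Theorem~\ref{thm:main} and let $L$ be its Lipschitz constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q$ is homogeneous and non-trivial, we have $q(\id)=0$ and $q(\psi)\ge4D+3$ for some $\psi$.
Write $\psi=\psi_k\cdots\psi_1$ with all $\psi_i$ autonomous.
By~\eqref{eq:support} and independence, with positive probability $\dH(\phi_i,\psi_i)<1/(kL)$ for all $i\le k$.
On this event, \eqref{eq:products} gives $q(\Phi_k)>4D+2$.
The same argument with $\id$ in place of each $\psi_i$ shows that $q(\Phi_k)<1$ with positive probability.
As $\Phi_n$ has law $\mu^{*n}$, this verifies~\eqref{eq:p}.

Put $K=\sqrt{k/p}$.
If $\dH(\theta,\Phi_n)\le R$, then $|q(\Phi_n)-q(\theta)|\le LR$.
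Thus Proposition~\ref{prop:anti} gives, for all $\theta\in\Ham(M,\omega)$, $R\ge0$ and $n\ge1$,
\begin{equation}\label{eq:hofer-ball}
\Prob\bigl[\dH(\theta,\Phi_n)\le R\bigr]\le\frac{K(2LR+1)}{\sqrt n}.
\end{equation}

To prove (1), set $a_n=\E[\dH(\id,\Phi_n)]$ and $n_0=\lceil16K^2\rceil$.
For $n\ge n_0$ and $R=\sqrt n/(8KL)$, the right-hand side of~\eqref{eq:hofer-ball} is at most $\frac12$.
Hence $a_n\ge\sqrt n/(16KL)$ for $n\ge n_0$.
The sequence $(a_n)$ is subadditive by~\eqref{eq:products}, so for every $n\ge1$,
\[
a_n\ge\frac{a_{n_0n}}{n_0}\ge\frac{\sqrt n}{16KL\sqrt{n_0}}.
\]

To prove (2), fix $R$ and let $n\to\infty$ in~\eqref{eq:hofer-ball}.
This shows that the event $\sup_n\dH(\id,\Phi_n)\le R$ has probability zero.
Taking the union over all positive integers $R$, we see that the sequence $\dH(\id,\Phi_n)$ is almost surely unbounded.
\end{proof}

\subsection{Scope of the argument}
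Once~\eqref{eq:p} is known, the proof works for any Lipschitz quasimorphism on a measurable group with a right-invariant metric and its Borel $\sigma$-algebra.
The last paragraph of Section~\ref{sec:clt} shows that~\eqref{eq:p} holds for some $k$ whenever $q$ is integrable and not $\mu$-tame.
Non-tameness is the hypothesis through which~\cite{Daw26} obtains its lower bounds for $L^p$-metrics and for toric-compatible data, so these do not require a limit theorem either.

In this generality neither conclusion can be improved, since the simple random walk on $\Z$ is diffusive and recurrent.
Faster escape has to come from further geometric input.
Polterovich and Shelukhin \cite[Corollary 8.3]{PS26} have recently used such input to find a finitely supported symmetric walk on $\Ham(S^2)$ with linear Hofer growth.

\section{A central limit theorem for measurable quasimorphisms}\label{sec:clt}
In this section we prove Theorem~\ref{thm:clt}.
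We write $\overline X=X-\E[X]$ and $\|X\|_2=\E[X^2]^{1/2}$, and we use the following classical results.
\begin{itemize}
\item If $\xi_1,\xi_2,\dots$ are independent and identically distributed with mean $0$ and variance $s^2$, where $0\le s<\infty$, then $(\xi_1+\dots+\xi_m)/\sqrt m\xrightarrow{d}\mathcal N(0,s^2)$. By the Hartman--Wintner theorem~\cite{HW41}, also $\limsup_m(\xi_1+\dots+\xi_m)/\sqrt{2m\log\log m}=s$ almost surely.
\item If $X_0=0,X_1,\dots,X_m$ is a martingale with $|X_j-X_{j-1}|\le b$, then for $u>0$ we have $\Prob[\max_j|X_j|\ge u]\le2\exp(-u^2/(2mb^2))$. This is the maximal form of the Azuma--Hoeffding inequality~\cite{Hoe63}.
\end{itemize}

The first step is to bound the fluctuations of the accumulated defect.
The bound does not depend on the law of the factors, so we can apply it to blocks of any length.

\begin{lemma}\label{lem:defect}
Let $Y_1,Y_2,\dots$ be independent and identically distributed in $G$, and put $\Delta_m=q(Y_1\cdots Y_m)-\sum_{j=1}^mq(Y_j)$. Then
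\[
\|\overline\Delta_m\|_2\le4D\sqrt m
\qquad\text{and}\qquad
\limsup_{m\to\infty}\frac{|\overline\Delta_m|}{\sqrt{2m\log\log m}}\le8D\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
Fix $m$. The variable $\Delta_m$ is bounded, so $X_j=\E[\overline\Delta_m\mid Y_1,\dots,Y_j]$ defines a martingale with $X_0=0$ and $X_m=\overline\Delta_m$.
By~\eqref{eq:replace}, changing one factor $Y_j$ changes $\Delta_m$ by at most $4D$.
Since the factors are independent, $|X_j-X_{j-1}|\le4D$.
Orthogonality of martingale increments now gives the first claim.

For $1\le j<m$ we have $\Delta_m=\Delta_j+\Delta'+\eta$, where $\Delta'=q(Y_{j+1}\cdots Y_m)-\sum_{i=j+1}^mq(Y_i)$ is independent of $Y_1,\dots,Y_j$, and $|\eta|\le D$.
Hence $|X_j-\overline\Delta_j|\le2D$.
For $m\ge4$, the Azuma--Hoeffding inequality with $b=4D$ yields
\[
\Prob\Bigl[\max_{1\le j\le m}|\overline\Delta_j|\ge2D+8D\sqrt{m\log\log m}\Bigr]\le\frac2{(\log m)^2}.
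\]
This is summable as $m$ runs through the powers of $2$, and every interval $[j,2j]$ contains such a power.
By the Borel--Cantelli lemma, almost surely $|\overline\Delta_j|\le2D+8D\sqrt{2j\log\log(2j)}$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $S_n=q(z_n)$. It is square-integrable because $|S_n|\le\sum_{i\le n}(|q(g_i)|+D)$.
By~\eqref{eq:mean}, it suffices to prove the two limit laws with $\overline S_n$ in place of $S_n-n\ell_\mu(q)$.
Set $\sigma_n=\|\overline S_n\|_2/\sqrt n$.

Fix $k\ge1$ and form the blocks $Y_j=g_{(j-1)k+1}\cdots g_{jk}$.
For $n\ge k$ and $m=\lfloor n/k\rfloor$ we have
\[
\overline S_n=T_n+\overline\Delta_m+\overline\rho_n,
\qquad\text{where}\quad
T_n=\sum_{j=1}^m\overline{q(Y_j)}\quad\text{and}\quad\rho_n=S_n-S_{mk}.
\]
Since $|\rho_n|\le\sum_{n-k<i\le n}(|q(g_i)|+D)$, the sequence $(\rho_n)$ is bounded in $L^2$.
It is also $o(\sqrt n)$ almost surely, by the Borel--Cantelli lemma, because $\sum_i\Prob[q(g_i)^2>\eps i]<\infty$ for each $\eps>0$.
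Thus Lemma~\ref{lem:defect} gives
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\frac{\|\overline S_n-T_n\|_2}{\sqrt n}\le\frac{4D}{\sqrt k}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{|\overline S_n-T_n|}{\sqrt{2n\log\log n}}\le\frac{8D}{\sqrt k}\quad\text{almost surely}.
\end{equation}

The summands of $T_n$ are independent and identically distributed with variance $k\sigma_k^2$.
In particular $\|T_n\|_2/\sqrt n\to\sigma_k$, and so $\limsup_n|\sigma_n-\sigma_k|\le4D/\sqrt k$.
As $k$ is arbitrary, $\sigma_n$ converges to a finite limit $\sigma$.
Now apply the two classical limit theorems to $T_n$.
Together with~\eqref{eq:approx} and $|e^{ix}-e^{iy}|\le|x-y|$, they give
\begin{align*}
\limsup_{n\to\infty}\Bigl|\E\bigl[e^{iu\overline S_n/\sqrt n}\bigr]-e^{-\sigma_k^2u^2/2}\Bigr|&\le\frac{4D|u|}{\sqrt k}&&\text{for all }u\in\R,\\
\Bigl|\limsup_{n\to\infty}\frac{\overline S_n}{\sqrt{2n\log\log n}}-\sigma_k\Bigr|&\le\frac{8D}{\sqrt k}&&\text{almost surely}.
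\end{align*}
Letting $k\to\infty$ proves both limit laws, the first by L\'evy's continuity theorem.

If $q$ is $\mu$-tame, then $\|\overline S_n\|_2$ is bounded and $\sigma=0$.
Suppose that $q$ is not $\mu$-tame. Then~\eqref{eq:p} holds for some $k$.
Otherwise $|q(z_k)-q(z_k')|<4D+1$ almost surely for every $k$.
Averaging over $z_k'$ and using~\eqref{eq:mean} would give $|q(z_k)-k\ell_\mu(q)|\le5D+1$ almost surely for every $k$, which is tameness.
Proposition~\ref{prop:anti} therefore applies, and for small $\eps>0$ it gives
\[
\limsup_{n\to\infty}\Prob\bigl[|\overline S_n|\le\eps\sqrt n\bigr]\le2\eps\sqrt{k/p}<1.
\]
Hence $\overline S_n/\sqrt n$ does not tend to $0$ in probability, and $\sigma>0$.
\end{proof}

\end{document}
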